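\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of slow escape in tracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waterman proved that each logarithmic tract of a transcendental entire function contains orbits in the Julia set which escape arbitrarily slowly. We give a short proof in which the only estimate is Koebe's growth theorem. We then obtain his two companion theorems, in stronger forms, from a single covering lemma. In particular, slow escape occurs in every tract of a transcendental entire function.
\end{abstract}
\maketitle

\section{Introduction}

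Throughout, $f$ is a transcendental entire function with iterates $f^n$, $n\geq 0$. Its \textit{Julia set} $J(f)$ consists of the points near which the iterates fail to be a normal family (see \cite{B93} for background), and its \textit{escaping set} is
\[I(f)=\{z: f^n(z)\to\infty \text{ as } n\to\infty\}.\]
Eremenko \cite{E} showed that these two sets always meet. Rippon and Stallard \cite{RS} showed that their intersection contains points which escape as slowly as we please.

One can ask in addition that the orbit remain in a given \textit{tract}, that is, in one component $D$ of a set $\{z:|f(z)|>R\}$, where $R>0$. Fast escaping orbits of this kind were found by Bergweiler, Rippon, and Stallard \cite{BRS}. Slow ones were found by Waterman, and our main purpose is to give a simpler proof of his result \cite[Theorem~1.1]{W}.

\begin{theorem}\label{T1}
Let $D$ be a logarithmic tract of a transcendental entire function $f$, and let $(a_n)$ be a positive sequence tending to $\infty$. Then there exist $\zeta\in I(f)\cap J(f)$ and $N\geq 0$ such that
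\[f^n(\zeta)\in D,\ \text{for } n\geq 0,\qquad\text{and}\qquad |f^n(\zeta)|\leq a_n,\ \text{for } n\geq N.\]
\end{theorem}

The proof in \cite{W} works with the intersections of $D$ with round annuli. To see what their images cover, it integrates the expansion estimate of Eremenko and Lyubich \cite{EL} along level curves of $f$, and then appeals to the growth of
\[M_D(r)=\max_{|z|=r,\ z\in D}|f(z)|.\]
We work instead with rectangles in the half-plane that uniformizes $D$. The corresponding subsets of $D$ are mapped exactly onto annuli, so we need no covering lemma and no information about $M_D$. These annuli grow exponentially, whereas by Koebe's theorem the subsets move outwards at most polynomially, and the theorem follows.

Waterman proved two further theorems: a two-sided version for logarithmic tracts \cite[Theorem~1.2]{W}, and a version of Theorem~\ref{T1} for tracts of `bounded geometry with respect to harmonic measure' \cite[Theorem~1.3]{W}. They are contained in the next two results, which we deduce from one covering lemma. Every logarithmic tract, being simply connected, satisfies the hypothesis of the first.

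\begin{theorem}\label{T2}
Let $D$ be a tract of a transcendental entire function $f$ such that the circle $|z|=r$ meets $\mathbb{C}\setminus D$ for all large $r$. Let $(a_n)$ be a positive sequence with $a_n\to\infty$ and $a_{n+1}=O(M_D(a_n))$ as $n\to\infty$. Then there exist $\zeta\in I(f)\cap J(f)$ and $N\geq 0$ such that
\[f^n(\zeta)\in D,\ \text{for } n\geq 0,\qquad\text{and}\qquad a_n\leq|f^n(\zeta)|\leq(1+o(1))a_n,\ \text{for } n\geq N.\]
\end{theorem}

\begin{theorem}\label{T3}
The conclusion of Theorem~\ref{T1} holds for every tract $D$ of a transcendental entire function.
\end{theorem}

Bergweiler and Rempe \cite[Section~5.4]{BR} ask for slow escape in an arbitrary direct tract, and for two-sided control when the boundary of the tract contains a curve tending to $\infty$. They record both problems as open even for entire functions, which is the case settled by Theorems~\ref{T3} and~\ref{T2}. We do not treat functions with poles.

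Section~2 contains two elementary lemmas on constructing orbits, and Section~3 proves Theorem~\ref{T1}. A reader interested only in that theorem can stop there. Theorems~\ref{T2} and~\ref{T3} are proved in Section~4, and Section~5 returns to the examples in \cite{W}.

\section{Tracts and constructing orbits}

After replacing $f$ by the conjugate function $f(Rz)/R$, and rescaling $D$ and $(a_n)$, we may assume that $R=1$. So from now on a tract is a component $D$ of $\{z:|f(z)|>1\}$, and $|f|=1$ on $\partial D$. Every tract is unbounded, by the maximum principle, and has unbounded complement, by the Casorati--Weierstrass theorem. The tract is \textit{logarithmic} if $f:D\to\{z:|z|>1\}$ is a universal covering.

We write $\bar A(r,r')=\{z:r\leq|z|\leq r'\}$, and say that a sequence of sets \textit{tends to $\infty$} if each bounded set meets only finitely many of them.

Our first lemma is a variant of a standard compactness argument \cite[Lemma~1]{RS}. Asking the approximating orbits to return to a bounded set places their limit in the Julia set.

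\begin{lemma}\label{Limit}
Let $E_n$, $n\geq0$, be compact sets tending to $\infty$, and let $B$ be a bounded set. Suppose that for each large $m$ there are a point $z_m$ and an integer $p_m>m$ such that
\[f^n(z_m)\in E_n,\ \text{for } 0\leq n\leq m,\qquad\text{and}\qquad f^{p_m}(z_m)\in B.\]
Then there exists $\zeta\in I(f)\cap J(f)$ with $f^n(\zeta)\in E_n$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the limit of a subsequence of $(z_m)$. By continuity, $f^n(\zeta)\in E_n$ for all $n$, so $\zeta\in I(f)$. Since $f^{p_m}(\zeta)\to\infty$ while $f^{p_m}(z_m)\in B$, the iterates are not equicontinuous at $\zeta$ in the spherical metric. Hence $\zeta\in J(f)$.
\end{proof}

The second lemma is the device of holding up an orbit, as in \cite{RS} and \cite{W}.

\begin{lemma}\label{Wait}
Let $K_k$, $k\geq k_0$, be bounded sets and let $a_n\to\infty$. Then there are integers $k(n)\to\infty$, with $k(0)=k_0$ and $k(n+1)-k(n)\in\{0,1\}$, such that $K_{k(n)}\subset\{z:|z|\leq a_n\}$ for all large $n$.
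\end{lemma}

\begin{proof}
Put $k(n+1)=k(n)+1$ if $K_{k(n)+1}\subset\{z:|z|\leq\inf_{m>n}a_m\}$, and $k(n+1)=k(n)$ otherwise. There are infinitely many increases, since $a_n\to\infty$, and the inclusion holds from the first increase onwards.
\end{proof}

\section{Slow escape in logarithmic tracts}

We use two properties of the uniformizing map of a logarithmic tract: away from the edge of the half-plane it tends to $\infty$, and it does so at most polynomially. Facts of this kind are well known. For instance, Bara\'nski, Karpi\'nska, and Zdunik \cite{BKZ} use them, in logarithmic coordinates, to construct bounded orbits.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $H=\{w:\operatorname{Re}w>0\}$. Both $\exp|_H$ and $f|_D$ are universal coverings of $\{z:|z|>1\}$, so there is a conformal isomorphism $\phi:H\to D$ with $f(\phi(w))=e^w$. For $k\geq 1$, the compact set
\[K_k=\phi\bigl(\{x+iy: 1\leq x\leq k,\ k\leq y\leq k+2\pi\}\bigr)\subset D\]
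therefore satisfies
\[f(K_k)=\bar A(e,e^k).\]

The sets $K_k$ tend to $\infty$. Indeed, for each $r$, the set $\{z\in D:|z|\leq r,\ |f(z)|\geq e\}$ is compact, so its image under $\phi^{-1}$ meets only finitely many of the rectangles.

Next, write $\phi(w)=\psi(t)$, where $t=(w-1)/(w+1)$. Then $\psi$ is univalent in the unit disc, so $|\psi(t)-\psi(0)|\leq|\psi'(0)||t|/(1-|t|)^2$ by Koebe's growth theorem \cite[Chapter~5]{A}. Since
\[1-|t|\geq\frac{1-|t|^2}{2}=\frac{2\operatorname{Re}w}{|w+1|^2},\]
we obtain $\max\{|z|:z\in K_k\}=O(k^4)=o(e^k)$. Hence there exists $k_0$ such that
\begin{equation}\label{Cover}
f(K_k)\supset K_k\cup K_{k+1}\cup\{e\},\quad\text{for } k\geq k_0.
\end{equation}

Let $E_n=K_{k(n)}$, with $k(n)$ as in Lemma~\ref{Wait}. By \eqref{Cover}, for any $m$ we can start at the point $e$ and choose successive preimages in $E_m,E_{m-1},\ldots,E_0$. Lemma~\ref{Limit}, with $B=\{e\}$, now gives the required point $\zeta$.
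\end{proof}

\section{Slow escape in arbitrary tracts}

Let $D$ be any tract of $f$. Put $u=\log|f|$ in $D$ and $u=0$ elsewhere. Then $u$ is continuous and subharmonic in $\mathbb{C}$, so for large $r$ the function $\log M_D(r)=\max_{|z|=r}u(z)$ is nondecreasing and convex in $\log r$. Also, $\log M_D(r)/\log r\to\infty$ by \cite[Theorem~2.1]{BRS}. The slope of this convex function therefore tends to $\infty$, so for each $\lambda>1$,
\begin{equation}\label{Growth}
\frac{M_D(r)}{r}\to\infty\quad\text{and}\quad\frac{M_D(\lambda r)}{M_D(r)}\to\infty\quad\text{as } r\to\infty.
\end{equation}

We need two classical results; see \cite[Chapters~1 and~3]{A}.
\begin{itemize}
\item[(S)] \textit{Schottky's theorem.} If $g$ is holomorphic in a disc, omits $0$ and $1$, and satisfies $|g|\leq c$ at the center, then on the closed concentric disc of half the radius $|g|$ has a bound depending only on $c$.
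\item[(B)] \textit{Beurling's estimate.} There is an absolute constant $\beta>1$ with the following property. If $v\geq0$ is continuous and subharmonic in $\mathbb{C}$, $\delta>0$, and $v$ has a zero on each circle $|z-p|=t$ with $\delta\leq t\leq2\delta$, then $\max_{|z-p|=2\delta}v(z)\geq\beta v(p)$.
\end{itemize}
Statement (B) is Beurling's projection theorem combined with the two-constants theorem. One can take $\beta=1/(1-\omega)$, where $\omega$ is the harmonic measure at $0$ of the slit $[1/2,1]$ in the unit disc.

Since $f$ may omit a large value, we pull back two points at a time.

\begin{definition}
Let $0<\eps<1$. An \textit{$\eps$-pair} of \textit{size} $s$ is a set $P=\{a,b\}$ with $1<|a|\leq|b|=s$ and $|a-b|\geq\eps s$. We say that $P$ \textit{pulls back} to a set $P'$ if $P'\subset D$ and $f(P')\subset P$.
\end{definition}

The use of a Schottky-type estimate to hit one of two targets follows \cite[Lemma~3]{RS}. The difficulty is that the preimage so obtained may lie in the wrong tract. If it does, then (B) lets us try again on a smaller scale, much as in the usual proofs of Bloch's theorem.

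\begin{lemma}\label{Hit}
For each $\eps\in(0,1)$ there exists $C=C(\eps)>1$ with the following property. If $P$ is an $\eps$-pair of size $s\geq C$, and $\gamma$ is a path of finite length $\ell$ such that
\[\min_\gamma u\leq\log s\quad\text{and}\quad\max_\gamma u\geq\log(Cs),\]
then there exists $q\in D$ with $f(q)\in P$ and $\operatorname{dist}(q,\gamma)\leq\eps\ell$.
\end{lemma}

\begin{proof}
Applying (S) along a chain of $\lceil 8/\eps\rceil$ discs gives $L\geq1$, depending only on $\eps$, such that the following holds for all $\ell>0$. If an entire function $g$ omits $0$ and $1$ within distance $\eps\ell/4$ of a path of length at most $\ell$, and $|g|\leq2/\eps$ at one end of the path, then $|g|\leq L$ at the other. Choose $C\geq4L$ with $C^{\beta-1}\geq4L$. Call a path \textit{steep} if on it $\min u\leq\log s$ and $\max u\geq\log(4Ls)$. The given path is steep.

Let $P=\{a,b\}$ and let $\gamma$ be any steep path, of length $\ell$. It has a subpath on which $u\geq\log s$, with $|f|=s$ at one end and $|f|\geq4Ls$ at the other. The function $g=(f-a)/(b-a)$ satisfies $|g|\leq2/\eps$ at the first end and $|g|>L$ at the second. Hence there are points $p\in\gamma$ and $q\in\mathbb{C}$ with
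\[u(p)\geq\log s,\qquad f(q)\in P,\qquad |p-q|\leq\eps\ell/4.\]

If $q\in D$, we stop. Otherwise, as $|f(q)|>1$, the point $q$ lies in another tract, which is an unbounded connected set on which $u=0$. Take $p'$ on the segment $[p,q]$ with $u(p')=\log s$. By (B), with $\delta=|p'-q|$, there is a point $y$ such that
\[|y-p'|=2\delta\quad\text{and}\quad u(y)\geq\beta\log s\geq\log(4Ls).\]
So the segment $[p',y]$ is steep. It has length at most $\ell/2$ and, like $q$, lies within $\eps\ell/2$ of $\gamma$. Now repeat the argument with this segment in place of $\gamma$.

All the paths and points $q$ so obtained lie within $\eps\ell(\frac12+\frac14+\cdots)=\eps\ell$ of the original path. Since $u$ is uniformly continuous there, these steep paths cannot be arbitrarily short. So the process stops, at a point $q\in D$.
\end{proof}

In particular, if the circle $|z|=t$ meets $\mathbb{C}\setminus D$, and $P$ is an $\eps$-pair of size $s$ with $C\leq s\leq M_D(t)/C$, then
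\begin{equation}\label{Circle}
\text{there exists $q\in D$ with $f(q)\in P$ and $\bigl||q|-t\bigr|\leq7\eps t$.}
\end{equation}

In both proofs below, the sets $E_n$ lie in $\overline D\cap\{z:|z|>1\}$. As $|f|=1$ on $\partial D$, an orbit through these sets lies in $D$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $0<\eps\leq\eps_0=1/100$. By \eqref{Growth} and the hypotheses, there exists $N(\eps)$ such that, for $n\geq N(\eps)$, every circle $|z|=t\geq a_n$ meets $\mathbb{C}\setminus D$, and
\[a_n\geq C(\eps),\qquad M_D((1+20\eps)a_n)\geq2C(\eps)\max\{a_n,a_{n+1}\}.\]
Apply \eqref{Circle} with $t=(1+20\eps)a_n$ and with $t=(1+60\eps)a_n$. In both cases $7\eps t\leq14\eps a_n$, so the two points obtained are at least $12\eps a_n$ apart. Thus, for $n\geq N(\eps)$,
\begin{itemize}
\item[$(*)$] every $\eps$-pair of size between $C(\eps)$ and $2\max\{a_n,a_{n+1}\}$ pulls back to a $2\eps$-pair in $\bar A(a_n,(1+100\eps)a_n)$.
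\end{itemize}

Let $N=N(\eps_0)$ and put $\eps_n=\eps_0$ for $n\leq N$. For $n>N$, put $\eps_n=\eps_{n-1}/2$ if $n\geq N(\eps_{n-1}/2)$, and $\eps_n=\eps_{n-1}$ otherwise. Then $\eps_n\to0$, and $n\geq N(\eps_n)$ for $n\geq N$. Define
\[E_n=\overline D\cap\bar A(a_n,(1+100\eps_n)a_n),\ \text{for } n\geq N,\qquad E_n=E_N,\ \text{for } n<N.\]

Let $m\geq N$. By $(*)$, the set $B=\{C(\eps_0),-C(\eps_0)\}$ pulls back to an $\eps_0$-pair in $\bar A(a_{m+1},2a_{m+1})$, which is also an $\eps_m$-pair. Since every $2\eps_n$-pair is an $\eps_{n-1}$-pair, we can use $(*)$ with $\eps=\eps_n$ to continue pulling back into $E_n$, for $n=m,m-1,\ldots,N$. Further applications of $(*)$ with $n=N$ take us into $E_{N-1},\ldots,E_0$. Let $z_m$ be either point of the last pair. Then $f^n(z_m)\in E_n$ for $0\leq n\leq m$, and $f^{m+2}(z_m)\in B$, so Lemma~\ref{Limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
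Fix $\eps=1/100$ and $C=C(\eps)$, and let \textit{pair} mean an $\eps$-pair of size at least $C$. By \eqref{Growth}, there exists $\rho_*\geq2C$ such that $M_D(2r)\geq CM_D(r)$ and $M_D(r)\geq8r$ for $r\geq\rho_*$. Given $\rho\geq\rho_*$, choose $t_1\geq2\rho$ and $t_2\geq2t_1$ such that both circles $|z|=t_j$ meet the unbounded set $\mathbb{C}\setminus D$, and put $T(\rho)=2t_2$. We claim that
\begin{equation}\label{Claim}
\text{every pair of size $s$ pulls back to a pair in $\bar A\bigl(\rho/2,\max\{T(\rho),s/2\}\bigr)$.}
\end{equation}

If $s\leq M_D(\rho)$, then \eqref{Circle} gives points $q_1,q_2$ with $\bigl||q_j|-t_j\bigr|\leq t_j/10$, and these form the required pair.

Otherwise, $s=M_D(r)$ for some $r>\rho$. Take $y\in D$ with $|y|=2r$ and $|f(y)|=M_D(2r)$. Let $\gamma_1$ be the segment $[y/2,y]$, and let $\gamma_2$ be the segment $[-y/2,-3y/2]$ followed by the circle $|z|=3r$. Each path starts on $|z|=r$, where $u\leq\log s$, and contains a point where $u\geq\log M_D(2r)\geq\log(Cs)$. The paths are at distance $r$ from each other and have length less than $25r$. Lemma~\ref{Hit} gives a point $q_j$ within $r/4$ of $\gamma_j$, for $j=1,2$. Then $|q_1-q_2|\geq r/2$ and $r/2\leq|q_j|\leq4r\leq s/2$, which proves \eqref{Claim}.

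Now take $k_0\geq C$ large and, for $k\geq k_0$, choose $\rho_k\geq\rho_*$ tending to $\infty$ so slowly that $T(\rho_k)\leq k$. The compact sets $K_k=\overline D\cap\bar A(\rho_k/2,k)$ tend to $\infty$. By \eqref{Claim}, every pair of size at most $2k$ pulls back to a pair in $K_k$. This applies to $B=\{C,-C\}$ and to every pair in $K_k$ or $K_{k+1}$. So, with $E_n=K_{k(n)}$ as in Lemma~\ref{Wait}, we can pull $B$ back successively into $E_m,E_{m-1},\ldots,E_0$, for any $m$. The result follows from Lemma~\ref{Limit}.
\end{proof}

\section{Examples}

Slow escaping points in the non-logarithmic tracts of the following two functions were found in \cite[Section~5]{W}, using estimates specific to each. Their existence is now immediate from Theorem~\ref{T3}, and we can also control the orbits from below.

\begin{example}
Let $f=\exp(-g)$, where $g(z)=\sum_{k\geq1}(z/2^k)^{2^k}$. On the real axis $g\geq0$, so $|f|\leq1$ there. Hence Theorem~\ref{T2} applies to every component of $\{z:|f(z)|>1\}$.
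\end{example}

\begin{example}
Let $f(z)=e^{z^2}\cos z$. For real $y$ we have $|f(iy)|=e^{-y^2}\cosh y\leq1$. So Theorem~\ref{T2} again applies to every component of $\{z:|f(z)|>1\}$, although the zeros of $\cos z$ make these tracts multiply connected.
\end{example}

\end{document}
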